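\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\Tr}{Tr}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Integrability of lattice models from state integrals]
{Integrability of three-dimensional lattice models built from state
  integral models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Yagi showed that a solution of the shaped pentagon identity solves
  the tetrahedron equation if its transpose obeys the same identity.
  We prove that for nondegenerate weights this condition is necessary,
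  and that it is not automatic.  For a class of weights including the
  meromorphic 3D index, the Kashaev--Luo--Vartanov model and
  Teichm\"uller TQFT, we establish the tetrahedron equation and the
  commutativity of the layer transfer matrices on the whole range of
  positive angles.  For the 3D index with small $|q|$, we prove that
  the partition function per site is exactly~$1$.
\end{abstract}

\maketitle

\section{Introduction}

A lattice model in three dimensions is called integrable when its
layer transfer matrices form a commuting family.  The usual route to
this property has two steps.  One solves Zamolodchikov's tetrahedron
equation \cite{Z}, and one inverts two auxiliary operators made from
the solution \cite{BS}.

Pentagon identities have long been used for the first step
\cite{M, KS}.  Recently Yagi \cite{Y} found a direct construction from
state integral models.  He placed the six edge variables of a
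tetrahedral weight $T$ at six corners of a cube, and proved that the
resulting Interaction-Round-a-Cube (IRC) weight solves the tetrahedron
equation if $T$ and its transpose ${}^tT$ satisfy the same shaped
pentagon identity.  His examples are the meromorphic 3D index
\cite{GK}, the Kashaev--Luo--Vartanov (KLV) model \cite{KLV} and
Teichm\"uller TQFT \cite{AK1, AK2}.

This result leaves open whether the hypothesis on ${}^tT$ is needed.
It also restricts the spectral parameters, because a fifth tetrahedron,
absent from the equation, must have positive angles.  Most
importantly, it does not carry out the second step.  The auxiliary
operators in these examples are smoothing integral operators without
bounded inverses, so integrability does not follow from the usual
argument.

In this paper we settle these points and compute a partition function.
First, for nondegenerate $T$ the tetrahedron equation is
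\emph{equivalent} to the pentagon identity for ${}^tT$, and both can
fail (Theorem~\ref{thm:iff}, Remark~\ref{rem:counter}).  Second, for a
class of weights containing the three examples, the tetrahedron
equation holds whenever its own four tetrahedra have positive angles
(Proposition~\ref{prop:range}), and the layer transfer matrices
commute for all positive angles, with arbitrary inhomogeneous spectral
parameters (Theorem~\ref{thm:comm}).  No hypothesis is left unverified
for the examples.  Third, for the 3D index with small $|q|$, the
partition function on the periodic $L \times M \times N$ lattice
satisfies
\[
  |\log Z| \le 2LMN\, e^{-\min(L,M,N)}
\]
(Theorem~\ref{thm:Z}).  Thus its bulk free energy vanishes identically.

The reduction of a tetrahedron equation to two pentagon equations,
together with a ten-term relation, goes back to Kashaev and Sergeev
\cite{KS}.  For other lattice models built from state integrals,
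commutativity is obtained in \cite{SSWY} under assumptions of
invertibility and nondegeneracy.  In \cite{BKMS}, integrable models
are constructed from quantum dilogarithms, and partition functions per
site derived from functional relations are announced for those based
on Faddeev's function.  Our treatment of the larger auxiliary operator
is an integral analog of the factorization of geometric $R$-matrices
into mutations \cite{ILP}.  Our computation of $Z$ combines a cluster
expansion with the subdivision of the $2$--$3$ move due to Dimofte,
Gabella and Goncharov \cite{DGG}.

Sections~\ref{sec:IRC} and~\ref{sec:SIM} set up the lattice models and
the weights.  The three results are proved in
sections~\ref{sec:TE}, \ref{sec:comm} and~\ref{sec:Z}, and
section~\ref{sec:concl} lists what remains open.

\section{IRC models}
\label{sec:IRC}

\subsection{Weights and transfer matrices}

Let $(S,\mu)$ be a $\sigma$-finite measure space, and let
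\[
  A := \{(\alpha_1,\alpha_2,\alpha_3) \in \R_{>0}^3 \mid
  \alpha_1+\alpha_2+\alpha_3 = \pi\}.
\]
A \emph{tetrahedral weight} is a family of measurable functions
$T_\alpha[x_1,x_2,x_3 \,|\, x'_1,x'_2,x'_3]$ on $S^6$, indexed by
$\alpha \in A$.  We always assume that $T_\alpha$ is bounded, and that
the integral of $|T_\alpha|$ over any one variable is bounded as a
function of the other five.

The IRC model of \cite{Y} has a state variable in $S$ at each vertex
of a cubic lattice.  A unit cube with variables $s_{000}, \dots,
s_{111}$ at its corners has the weight
\begin{equation}
  \label{eq:cube}
  T_\alpha[s_{011}, s_{000}, s_{110} \,|\, s_{100}, s_{111}, s_{001}].
\end{equation}
The angles are determined by three real spectral parameters through
\[
  \alpha(\sigma,\xi,\eta) := (\eta-\xi,\ \pi+\sigma-\eta,\ \xi-\sigma).
\]
Let $l \in \Z/L\Z$ and $m \in \Z/M\Z$, and fix real numbers
$\sigma_{lm}$.  We call $(\xi,\eta) \in \R^L \times \R^M$
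\emph{admissible} if every $\alpha(\sigma_{lm},\xi_l,\eta_m)$ lies in
$A$.  The \emph{layer transfer matrix} then has the kernel
\begin{equation}
  \label{eq:tau}
  \tau_{\xi,\eta}(x,u) := \prod_{l,m}
  T_{\alpha(\sigma_{lm},\xi_l,\eta_m)}
  [u_{l,m+1}, x_{l,m}, x_{l+1,m+1} \,|\, x_{l+1,m}, u_{l+1,m+1}, u_{l,m}].
\end{equation}
The one-parameter family of \cite{Y} is the case
$\sigma_{lm} = s_l+t_m$, $\xi_l = s_l+r$, $\eta_m = t_m+r$, with $r$
varying.

\subsection{The tetrahedron equation}

Write $T^{(i)} := T_{\alpha^{(i)}}$.  For the weight \eqref{eq:cube},
the tetrahedron equation takes the form
\begin{equation}
  \label{eq:TE}
  \begin{aligned}
    \int_S d\mu(d)\,
    & T^{(1)}[b_1,a_4,b_3|c_2,d,c_1]\, T^{(2)}[c_4,c_1,d|b_2,b_4,a_3] \\
    \times\, & T^{(3)}[a_2,b_1,b_3|d,c_5,c_4]\, T^{(4)}[c_5,d,c_2|b_2,a_1,b_4] \\
    = \int_S d\mu(e)\,
    & T^{(4)}[a_2,b_1,a_4|c_1,e,c_4]\, T^{(3)}[e,c_1,c_2|b_2,a_1,a_3] \\
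    \times\, & T^{(2)}[a_2,a_4,b_3|c_2,c_5,e]\, T^{(1)}[c_4,e,c_5|a_1,b_4,a_3],
  \end{aligned}
\end{equation}
where, for $\rho = (\rho_{12},\rho_{13},\rho_{14},\rho_{23},
\rho_{24},\rho_{34}) \in \R^6$,
\begin{equation}
  \label{eq:alphas}
  \begin{aligned}
    \alpha^{(1)} &= \alpha(\rho_{12},\rho_{13},\rho_{23}), &
    \alpha^{(2)} &= \alpha(\rho_{12},\rho_{14},\rho_{24}), \\
    \alpha^{(3)} &= \alpha(\rho_{13},\rho_{14},\rho_{34}), &
    \alpha^{(4)} &= \alpha(\rho_{23},\rho_{24},\rho_{34}).
  \end{aligned}
\end{equation}
The equation is defined on the convex open set $\CD_{\max}$ of those
$\rho$ for which these four triples lie in $A$.

\section{State integral models}
\label{sec:SIM}

\subsection{Shaped pentagon identity}

Given variables $x_{ij}$ and indices $i<j<k<l$, put
$T(ijkl) := T[x_{ij},x_{ik},x_{il} \,|\, x_{kl},x_{jl},x_{jk}]$.  A
quintuple $(\alpha^{(0)},\dots,\alpha^{(4)}) \in A^5$ is
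\emph{compatible} if
\begin{equation}
  \label{eq:compat}
  \begin{gathered}
    \alpha^{(1)}_1 = \alpha^{(0)}_1+\alpha^{(2)}_1, \quad
    \alpha^{(1)}_3 = \alpha^{(0)}_3+\alpha^{(4)}_1, \quad
    \alpha^{(2)}_3 = \alpha^{(1)}_3+\alpha^{(3)}_3, \\
    \alpha^{(3)}_1 = \alpha^{(2)}_1+\alpha^{(4)}_1, \quad
    \alpha^{(3)}_3 = \alpha^{(0)}_1+\alpha^{(4)}_3.
  \end{gathered}
\end{equation}
These equations express the quintuple affinely in terms of
$\alpha^{(1)}$, $\alpha^{(3)}$ and $\alpha^{(4)}_1$.  The \emph{shaped
pentagon identity} for a compatible quintuple is
\begin{equation}
  \label{eq:P}
  T^{(1)}(0234)\, T^{(3)}(0124)
  = C \int_S d\mu(x_{13})\, T^{(0)}(1234)\, T^{(2)}(0134)\, T^{(4)}(0123),
\end{equation}
where $C \ne 0$ depends only on the angles.

The triples \eqref{eq:alphas} extend to a compatible quintuple exactly
on the open subset $\CD \subsetneq \CD_{\max}$ defined by
\begin{equation}
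  \label{eq:D}
  \rho_{12}+\rho_{34} < \rho_{13}+\rho_{24} < \rho_{14}+\rho_{23}.
\end{equation}
This is the domain used in \cite{Y}.  It contains
$\rho = \frac\pi6(0,2,4,4,5,6)$, for which
\begin{equation}
  \label{eq:ref}
  \alpha^{(1)} = \alpha^{(3)} = \tfrac\pi6(2,2,2), \quad
  \alpha^{(0)} = \alpha^{(4)} = \tfrac\pi6(1,4,1), \quad
  \alpha^{(2)} = \tfrac\pi6(1,1,4).
\end{equation}

\subsection{Transpose and nondegeneracy}

The \emph{transpose} of $T$ is ${}^tT_\alpha[x|x'] := T_\alpha[x'|x]$.
For fixed $(x_1,x_3,x'_1,x'_3)$, the function $T_\alpha$ of
$(x_2,x'_2)$ is the kernel of an operator on $L^2(S)$, which is
bounded by Schur's test.  We call it the \emph{flip operator}.  The
weight is \emph{nondegenerate} if, for every $\alpha$, the flip
operator is injective for almost all $(x_1,x_3,x'_1,x'_3)$.

\subsection{Additive weights}

Let $S$ be $[0,1]$ or $\R$, with Lebesgue measure.  We call $T$
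\emph{additive} if it has the following three properties.
\begin{itemize}
\item[(A1)] $T_\alpha[x|x'] = t_\alpha(y_1,y_2,y_3)$ with
  $y_j = x_j+x'_j$, where $t_\alpha$ is defined on $\R^3$ and depends
  only on the differences of the $y_j$.
\item[(A2)] Each point of $A$ has a neighborhood in the complex plane
  $\sum_j \alpha_j = \pi$ on which $t_\alpha(y)$ is holomorphic in
  $\alpha$ and continuous in $(\alpha,y)$.  If $S = \R$, then on this
  neighborhood $|t_\alpha(y)| \le c\, e^{-\kappa \max|y_i-y_j|}$ for
  some $c,\kappa>0$.
\item[(A3)] The identity \eqref{eq:P} holds for all compatible
  quintuples and all real values of the nine external variables.
\end{itemize}
In this setting \eqref{eq:P} is a relation of beta pentagon type
\cite{K}, and ${}^tT = T$.  An additive weight is \emph{regular} if,
in addition, the following kernels in $(x,x')$ define injective
operators on $L^2(S)$:
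\begin{itemize}
\item[(R1)] $t_\alpha(y_1, x+x', y_3)$, for every $\alpha$ and almost
  all $(y_1,y_3) \in \R^2$;
\item[(R2)] $t_\alpha(x+x', x+x', y_3)$, for almost all
  $(\alpha,y_3) \in A \times \R$.
\end{itemize}

\subsection{Examples}

We take the three weights and their pentagon identities from
\cite{GK, KLV, AK2}, in the normalization of \cite[\S3.6]{Y}.  The
weights are real analytic in $y$, so the identities hold for all real
external variables.  Indices $j$ are read modulo $3$.

\begin{proposition}
  \label{prop:ex}
  The weights of the 3D index, the KLV model and Teichm\"uller TQFT
  are additive and regular.
\end{proposition}

\begin{proof}
  The kernels in (R1) and (R2) have the form $k(x+x')$.  On $\R$ such
  a kernel is injective if $\hat k \ne 0$ almost everywhere.  On
  $[0,1]$ it is injective if $k(y) = e^{i\lambda y}k_0(y)$, where
  $\lambda$ is real and $k_0$ is a $1$-periodic function with no
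  vanishing Fourier coefficient.

  \emph{3D index.}  Here $S = [0,1]$, $C = 1$, and $q = -e^h$ with
  $\Re h<0$.  With $p_j = e^{h\alpha_j/\pi}$ and $Y_j = e^{2\pi i y_j}$,
  \begin{equation}
    \label{eq:index}
    t_\alpha(y) = \frac{(q;q)_\infty^2}{(q^2;q^2)_\infty}
    \prod_{j=1}^3 G\Bigl(p_j \frac{Y_{j-1}}{Y_{j+1}}\Bigr),
    \qquad
    G(z) := \frac{(-q/z;q)_\infty}{(z;q)_\infty}.
  \end{equation}
  The function $G$ is holomorphic and nonzero on $|q|<|z|<1$, which
  gives (A2).  Write $G(z) = \sum_{k\in\Z} g_k z^k$ on $0<|z|<1$.  The
  only singularity on the unit circle is a simple pole at $1$, so
  $g_k$ has a nonzero limit as $k \to +\infty$.  Hence, for each
  $n \in \Z$, the function $f_n(w) := \sum_k g_k g_{k+n} w^k$ is not
  identically zero and has at most countably many zeros in $0<|w|<1$.
  The coefficient of $Y^n$ in $G(a/Y)G(a'Y)$ is $a'^{\,n} f_n(aa')$.
  Up to nonzero factors, the Fourier coefficients are therefore
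  $f_n(p_1p_3Y_3/Y_1)$ in (R1) and $f_n(p_1p_2)$ in (R2).  They are
  all nonzero outside a countable set of values of $y_3-y_1$ and of
  $\alpha_3$, respectively.

  \emph{KLV model.}  Here $S = \R$, $\Re b>0$, and
  \[
    t_\alpha(y) = \prod_{j=1}^3 \Psi_b\Bigl(w_j +
    i(b+b^{-1})\Bigl(\frac12-\frac{\alpha_j}{\pi}\Bigr)\Bigr),
    \qquad w_j := y_{j+1}-y_{j-1},
  \]
  where $\Psi_b(z) = e^{-\pi i z^2/2}\Phi_b(z)/\Phi_b(0)$ and $\Phi_b$
  is Faddeev's quantum dilogarithm.  Let $Q = \Re(b+b^{-1})$.  In the
  strip $|\Im z|<Q/2$ the function $\Psi_b$ has no zeros or poles, and
  the standard asymptotics give
  $|\Psi_b(z)| \le c\,e^{-\pi|\Re z|\Im z}$ on closed substrips.  One
  of the $|w_j|$ is the sum of the other two, so
  \[
    \sum_j \Bigl(\frac\pi2-\alpha_j\Bigr)|w_j|
    \ge \min_j \alpha_j \cdot \max_j |w_j|.
  \]
  This gives (A2).  In (R1) and (R2), $k$ is nonzero and decays
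  exponentially.  So $\hat k$ is analytic near $\R$ and has only
  isolated zeros.

  \emph{Teichm\"uller TQFT.}  Here $S = [0,1]$ and $Q = b+b^{-1}>0$.
  Put $a = \alpha_1/2\pi$, $c = \alpha_3/2\pi$ and
  \[
    \psi_{a,c}(x) := \nu_{a,c}\,
    \frac{e^{2\pi Qax}}{\Phi_b(x-iQ(a+c))},
    \qquad
    \tilde\psi_{a,c}(s) := \int_\R \psi_{a,c}(x)e^{-2\pi i sx}dx,
  \]
  where the normalization $\nu_{a,c}$ is the exponential of a
  polynomial in $a$, $c$.  The function $\psi_{a,c}$ has no real zeros
  and decays exponentially, locally uniformly for complex angles near
  $A$.  By \cite{AK1},
  \begin{equation}
    \label{eq:FT}
    \phi(s) := e^{-\pi i s^2}\tilde\psi_{a,c}(s)
    = e^{-\pi i/12}\psi_{c,\frac12-a-c}(s).
  \end{equation}
  The weight is \cite{AK2}
  \[
    t_\alpha(y) = g(y_2-y_3,\, y_2-y_1), \qquad
    g(s,t) := \sum_{m\in\Z} \phi(s+m)e^{\pi i t(s+2m)},
  \]
  and (A2) follows.  For (R1), put $\delta = y_3-y_1$.  Then
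  \[
    g(s,s+\delta) = e^{-\pi i(\delta+1)s}
    \sum_m \tilde\psi_{a,c}(s+m)\,e^{2\pi i(\delta+\frac12)(s+m)}.
  \]
  The sum is periodic, with Fourier coefficients
  $\psi_{a,c}(\delta+\frac12-n) \ne 0$.  For (R2), the Fourier
  coefficients of $g(s,0)$ are
  $e^{-\pi i/12}\tilde\psi_{c,\frac12-a-c}(n)$.  These are nonzero by a
  second use of \eqref{eq:FT}.
\end{proof}

\section{The tetrahedron equation and the transposed pentagon identity}
\label{sec:TE}

The first assertion below is \cite[Proposition~1]{Y}.  The second is
its converse.

\begin{theorem}
  \label{thm:iff}
  Let $T$ satisfy \eqref{eq:P} for a compatible quintuple, with
  coefficient $C$.  If ${}^tT$ satisfies \eqref{eq:P} with the same
  coefficient, then \eqref{eq:TE} holds.  Conversely, if $T$ is
  nondegenerate and \eqref{eq:TE} holds almost everywhere, then ${}^tT$
  satisfies \eqref{eq:P} with coefficient $C$ almost everywhere.
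\end{theorem}

\begin{proof}
  List the $x_{ij}$ in the order $01$, $02$, $03$, $04$, $12$, $13$,
  $14$, $23$, $24$, $34$.  At
  $x = (b_2,a_1,b_4,a_3,c_2,d,c_1,c_5,e,c_4)$, the right side of
  \eqref{eq:P} for ${}^tT$ minus the left side is the bounded function
  \begin{align*}
    D := {}& C\int_S d\mu(d)\, T^{(0)}[c_4,e,c_5|c_2,d,c_1]\,
      T^{(2)}[c_4,c_1,d|b_2,b_4,a_3] \\
    & \qquad\qquad \times T^{(4)}[c_5,d,c_2|b_2,a_1,b_4] \\
    & - T^{(1)}[c_4,e,c_5|a_1,b_4,a_3]\, T^{(3)}[e,c_1,c_2|b_2,a_1,a_3].
  \end{align*}
  It does not depend on $a_2$, $b_1$, $a_4$ or $b_3$.  Apply
  \eqref{eq:P} for $T$, at
  $x = (a_2,b_1,a_4,b_3,c_4,e,c_5,c_1,d,c_2)$, to the product
  $T^{(1)}T^{(3)}$ on the left side of \eqref{eq:TE}.  The resulting
  double integral converges absolutely, since one factor $T^{(4)}$ is
  an integrable function of $d$ alone, the other is an integrable
  function of $e$ alone, and the rest are bounded.  Hence the left
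  side of \eqref{eq:TE} minus the right side equals
  \begin{equation}
    \label{eq:defect}
    \int_S d\mu(e)\, T^{(4)}[a_2,b_1,a_4|c_1,e,c_4]\,
    T^{(2)}[a_2,a_4,b_3|c_2,c_5,e]\, D.
  \end{equation}
  The first assertion follows.

  As a function of $b_1$, \eqref{eq:defect} is the image under a flip
  operator of the function $e \mapsto T^{(2)}D$, which lies in
  $L^1 \cap L^\infty \subset L^2$.  If \eqref{eq:defect} vanishes
  almost everywhere, nondegeneracy gives
  \[
    T^{(2)}[a_2,a_4,b_3|c_2,c_5,e]\,D = 0
  \]
  almost everywhere.  Fix all variables except $a_4$ and $c_5$,
  outside a null set.  The set $E = \{c_5 \mid D \ne 0\}$ is
  independent of $a_4$, so the flip operator of $T^{(2)}$ annihilates
  $L^2(E)$.  Thus $\mu(E) = 0$, and $D = 0$ almost everywhere.
\end{proof}

\begin{remark}
  \label{rem:counter}
  The pentagon identity for $T$ alone does not imply \eqref{eq:TE}.
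  Let $S = \Z/2\Z$ with counting measure.  Put $\chi_{ijk} = 2$ if
  $x_{ij} = x_{ik} = x_{jk} = 1$, and $\chi_{ijk} = 1$ otherwise, and
  set
  \[
    T_\alpha(0123) := \delta_{x_{02}+x_{13},\,x_{03}+x_{12}}\,
    \frac{\chi_{012}\chi_{023}}{\chi_{013}\chi_{123}}.
  \]
  The flip operators are invertible monomial matrices.  The identity
  \eqref{eq:P} holds with $C = 1$: the factors $\chi$ agree on the two
  sides, and each side imposes $x_{03}+x_{24} = x_{04}+x_{23}$ and
  $x_{02}+x_{14} = x_{04}+x_{12}$.  Now take
  $x_{02} = x_{03} = x_{04} = 1$ and the other external variables $0$.
  The two sides of \eqref{eq:P} for ${}^tT$ are $\frac12$ and $1$, so
  \eqref{eq:TE} fails by Theorem~\ref{thm:iff}.

  It also fails for the F-symbols of $\Z/2\Z$-graded vector spaces,
  where $T$ is $1$ if the variables around each face sum to zero, and
  $0$ otherwise.  Take $a_3 = b_1 = b_2 = b_4 = c_1 = c_4 = 1$ and the
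  other external variables $0$.  On the left side of \eqref{eq:TE} the
  factor $T^{(2)}$ vanishes, while the right side is $1$.
\end{remark}

For additive weights the restriction \eqref{eq:D} can be removed.

\begin{proposition}
  \label{prop:range}
  An additive weight satisfies \eqref{eq:TE} on all of $\CD_{\max}$.
\end{proposition}

\begin{proof}
  Since ${}^tT = T$, the equation holds on the nonempty open set
  $\CD$.  By (A2), both sides are real analytic on the connected set
  $\CD_{\max}$.
\end{proof}

\section{Commutativity of layer transfer matrices}
\label{sec:comm}

Let $T$ be additive.  If $S = [0,1]$, the kernel \eqref{eq:tau}
defines a bounded operator on $L^2(S^{LM})$.  If $S = \R$, the kernel
is unchanged when a constant is added to all $x_{l,m}$, or to all
$u_{l,m}$.  We then let it act on $L^2(\R^{LM}/\R)$, where one
integrates by fixing one coordinate.  By (A2) the kernel decays
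exponentially in each nearest-neighbor difference of $u$, shifted by a
function of $x$, and likewise with $x$ and $u$ exchanged.  Keeping the
differences along a spanning tree, we see from Schur's test that the
operator is bounded.

\begin{theorem}
  \label{thm:comm}
  Let $T$ be a regular additive weight, for example one of those in
  Proposition~\ref{prop:ex}, and let $L,M \ge 2$.  For any
  $(\sigma_{lm})$ and any admissible $(\xi,\eta)$ and $(\xi',\eta')$,
  \[
    \tau_{\xi,\eta}\,\tau_{\xi',\eta'} = \tau_{\xi',\eta'}\,\tau_{\xi,\eta}.
  \]
\end{theorem}

\subsection{A substitute for invertibility}

Call a bounded operator \emph{quasi-invertible} if it is injective and
has dense range.  Products of such operators are quasi-invertible.  A
bounded direct integral is quasi-invertible if and only if almost all
its fibers are.  The kernels in (R1) and (R2) are symmetric, so their
injectivity implies quasi-invertibility.

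\begin{lemma}
  \label{lem:trace}
  If $X$ and $X'$ are of trace class, $R$ is quasi-invertible and
  $XR = RX'$, then $\Tr X = \Tr X'$.
\end{lemma}

\begin{proof}
  In the polar decomposition $R = U|R|$ the operator $U$ is unitary,
  and $Y := U^*XU$ satisfies $Y|R| = |R|X'$.  Let $E_n$ be the
  spectral projection of $|R|$ for $[1/n,\infty)$.  On its range,
  $|R|$ is invertible and intertwines $E_nYE_n$ with $E_nX'E_n$.
  These two operators therefore have the same trace.  Since $|R|$ is
  injective, $E_n \to 1$ strongly, and $\Tr Y = \Tr X'$.
\end{proof}

\subsection{The ring operator}

For $\beta_1,\dots,\beta_L \in A$ and $c \in \R^L$, let
$\bP(\beta;c)$ be the operator on $L^2(S^L)$ with kernel
\begin{equation}
  \label{eq:ring}
  \prod_{l \in \Z/L\Z} t_{\beta_l}(u_{l+1}+v_l,\ u_l+v_{l+1},\ c_l).
\end{equation}
If $S = \R$, it is bounded uniformly in $c$, because the $l$th factor
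decays exponentially in $u_l+v_{l+1}-c_l$.  The main point of the
proof is that the pentagon identity shortens this ring.

\begin{lemma}
  \label{lem:ring}
  Let $T$ be regular.  Suppose that there are
  $\beta^{[1]} = \beta_1, \beta^{[2]},\dots,\beta^{[L]} \in A$ with the
  following properties.
  \begin{itemize}
  \item[(i)] For $1 \le k<L$, some compatible quintuple has
    $(\alpha^{(3)},\alpha^{(1)},\alpha^{(2)})
    = (\beta^{[k]},\beta_{k+1},\beta^{[k+1]})$.
  \item[(ii)] At $\alpha = \beta^{[L]}$, the kernel in
    \textup{(R2)} is injective for almost all $y_3$.
  \end{itemize}
  Then $\bP(\beta;c)$ is quasi-invertible for almost all $c$.
\end{lemma}

\begin{proof}
  We use induction on $L$.  The case $L = 1$ is (ii).  For $L \ge 2$,
  apply \eqref{eq:P} with the quintuple for $k = 1$ and with
  \[
    x_{0j} = v_j, \quad x_{j4} = u_j \quad (j = 1,2,3), \qquad
    (x_{04},x_{12},x_{23},x_{13}) = (0,c_1,c_2,w).
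  \]
  (If $L = 2$, then $u_3 = u_1$ and $v_3 = v_1$.)  The product of the
  factors $l = 1,2$ in \eqref{eq:ring} becomes
  \begin{multline*}
    C \int_S dw\;
    t_{\alpha^{(0)}}(c_1+u_3,\, u_2+w,\, c_2+u_1)\;
    t_{\beta^{[2]}}(u_3+v_1,\, u_1+v_3,\, w) \\
    \times t_{\alpha^{(4)}}(c_2+v_1,\, w+v_2,\, c_1+v_3).
  \end{multline*}
  Thus $\bP(\beta;c) = C\,F\,\widetilde\bP\,F'$.  The operators $F$
  and $F'$ act on the second variable by the first and third kernels
  in the integrand, and are diagonal in the other variables.  By (R1)
  and Fubini's theorem they are quasi-invertible for almost all
  $(c_1,c_2)$.  The operator $\widetilde\bP$ is diagonal in the second
  variable $w$.  On the other variables it acts by
  \[
    \bP(\beta^{[2]},\beta_3,\dots,\beta_L;\ w,c_3,\dots,c_L).
  \]
  By induction it is quasi-invertible for almost all $(c_3,\dots,c_L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}

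We must show that the kernels
\[
  I(x,z) := \int \tau_{\xi,\eta}(x,u)\,\tau_{\xi',\eta'}(u,z)\,du,
  \qquad
  I'(x,z) := \int \tau_{\xi',\eta'}(x,v)\,\tau_{\xi,\eta}(v,z)\,dv
\]
agree.  By (A2) they are continuous in $(x,z)$ and real analytic in
$(\sigma,\xi,\eta,\xi',\eta')$ on the convex set of admissible
parameters.  It suffices to prove that $I = I'$ almost everywhere for
almost all parameters in one nonempty open set.

\emph{Step 1: choice of parameters.}  Put $\epsilon = \pi/4L$ and
\[
  \beta_l := \alpha(\xi_l,\xi'_l,\tfrac{3\pi}4), \qquad
  \gamma_m := \alpha(\eta_m,\eta'_m,\tfrac{3\pi}4).
\]
Consider the admissible point
\[
  \sigma_{lm} = 0, \quad \xi_l = \tfrac\pi4, \quad \eta_m = \tfrac\pi2,
  \quad \xi'_l = \tfrac\pi4+\epsilon, \quad \eta'_m = \tfrac\pi2+\epsilon.
\]
There $\beta_l = (\frac\pi2-\epsilon,\frac\pi2,\epsilon)$ and
$\gamma_m = (\frac\pi4-\epsilon,\frac{3\pi}4,\epsilon)$ lie in $A$.
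Define the quintuples of Lemma~\ref{lem:ring}(i) recursively by
solving \eqref{eq:compat} with $\alpha^{(4)}_1 = \epsilon/2$.  At our
point this gives
\begin{gather*}
  \beta^{[k]} = \bigl(\tfrac{\pi-(k+1)\epsilon}2,\
    \tfrac{\pi-(k-1)\epsilon}2,\ k\epsilon\bigr), \\
  \alpha^{(0)} = \bigl(\tfrac{k\epsilon}2,\
    \pi-\tfrac{(k+1)\epsilon}2,\ \tfrac\epsilon2\bigr), \qquad
  \alpha^{(4)} = \bigl(\tfrac\epsilon2,\
    \pi-\tfrac{(k+1)\epsilon}2,\ \tfrac{k\epsilon}2\bigr).
\end{gather*}
All these angles are positive, and they stay positive on a
neighborhood of the point.  On that neighborhood
\[
  \beta^{[L]}_1 = \tfrac{3\pi}4-\xi'_1-\tfrac{(L-1)\epsilon}2, \qquad
  \beta^{[L]}_3 = \sum_l(\xi'_l-\xi_l)
\]
are independent affine functions.  By (R2), condition (ii) holds for
almost all parameters in the neighborhood.  Fix such parameters.

\emph{Step 2: a relation between rows.}  Let $X_{l,m}$ be the product
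of the two cube weights at position $(l,m)$ in the integrand of $I$.
Define $X'_{l,m}$ in the same way from $I'$.  Put
\begin{align*}
  P_{l,m} &:= t_{\beta_l}(u_{l+1,m}+v_{l,m},\ u_{l,m}+v_{l+1,m},\
    x_{l+1,m}+z_{l,m}), \\
  Q_{l,m} &:= t_{\gamma_m}(u_{l,m}+v_{l,m+1},\ u_{l,m+1}+v_{l,m},\
    x_{l,m}+z_{l,m+1}).
\end{align*}
By Proposition~\ref{prop:range}, \eqref{eq:TE} holds at
$\rho = (\sigma_{lm},\xi_l,\xi'_l,\eta_m,\eta'_m,\frac{3\pi}4)$.  Under
the substitution
\begin{align*}
  (a_4,c_2,b_3) &= (x_{l,m},\,x_{l+1,m},\,x_{l+1,m+1}), \\
  (a_3,c_4,b_4) &= (z_{l,m},\,z_{l,m+1},\,z_{l+1,m+1}), \\
  (c_1,b_2,b_1,d) &= (u_{l,m},\,u_{l+1,m},\,u_{l,m+1},\,u_{l+1,m+1}), \\
  (e,a_1,a_2,c_5) &= (v_{l,m},\,v_{l+1,m},\,v_{l,m+1},\,v_{l+1,m+1})
\end{align*}
it reads
\begin{equation}
  \label{eq:local}
  \int_S du_{l+1,m+1}\, X_{l,m}P_{l,m+1}Q_{l+1,m}
  = \int_S dv_{l,m}\, Q_{l,m}P_{l,m}X'_{l,m}.
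\end{equation}

Fix $m$, $x$, $z$ and the rows $u_{\bullet,m}$, $v_{\bullet,m+1}$.
Define operators on $L^2(S)$ by the kernels
\begin{gather*}
  K_l(u_{l,m+1},u_{l+1,m+1}) := X_{l,m}P_{l,m+1}, \qquad
  K'_l(v_{l,m},v_{l+1,m}) := P_{l,m}X'_{l,m}, \\
  Q_l(u_{l,m+1},v_{l,m}) := Q_{l,m}.
\end{gather*}
Both $K_l$ and $K'_l$ are Hilbert--Schmidt, since the factor $P$ is
square integrable and the other factor is bounded.  Equation
\eqref{eq:local} says that $K_lQ_{l+1} = Q_lK'_l$.  Hence
\[
  K_1 \cdots K_L\,Q_1 = Q_1\,K'_1 \cdots K'_L.
\]
The two products are of trace class because $L \ge 2$.  By (R1), $Q_1$
is quasi-invertible for almost all values of the fixed variables.
Lemma~\ref{lem:trace} then gives
\[
  \int_{S^L} du_{\bullet,m+1} \prod_l X_{l,m}P_{l,m+1}
  = \int_{S^L} dv_{\bullet,m} \prod_l P_{l,m}X'_{l,m}.
\]
For almost all $(x,z)$ this is the identity
$\bX_m\bP_{m+1} = \bP_m\bX'_m$ between the operators on $L^2(S^L)$
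with kernels
\begin{gather*}
  \bX_m(u_{\bullet,m},u_{\bullet,m+1}) := \prod_l X_{l,m}, \qquad
  \bX'_m(v_{\bullet,m},v_{\bullet,m+1}) := \prod_l X'_{l,m}, \\
  \bP_m(u_{\bullet,m},v_{\bullet,m}) := \prod_l P_{l,m}.
\end{gather*}
These are bounded by Schur's test.  Consequently
\begin{equation}
  \label{eq:global}
  \bX_1 \cdots \bX_M\,\bP_1 = \bP_1\,\bX'_1 \cdots \bX'_M.
\end{equation}

\emph{Step 3: the second trace.}  We have $\bP_1 = \bP(\beta;c)$ with
$c_l = x_{l+1,1}+z_{l,1}$.  By Lemma~\ref{lem:ring}, it is
quasi-invertible for almost all $(x,z)$.  If $S = [0,1]$, then $\bX_m$
and $\bX'_m$ are Hilbert--Schmidt, and the two products in
\eqref{eq:global} have traces $I(x,z)$ and $I'(x,z)$.
Lemma~\ref{lem:trace} finishes the proof.

If $S = \R$, first replace $v$ by $-v$.  All operators in
\eqref{eq:global} then commute with translations along $(1,\dots,1)$.
The Fourier transform in that direction decomposes them into direct
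integrals, over $p \in \R$, of operators on $L^2(\R^{L-1})$.  By (A2),
the kernels of $\bX_m$ and $\bX'_m$ decay exponentially in all
differences of their $2L$ arguments.  Their fibers are therefore
Hilbert--Schmidt, with norms square integrable in $p$, and
Plancherel's theorem gives
\[
  I(x,z) = \int_\R \frac{dp}{2\pi}\,
  \Tr\bigl(\bX_1(p) \cdots \bX_M(p)\bigr).
\]
The same formula relates $I'$ to the $\bX'_m$.  For almost all $p$,
\eqref{eq:global} holds in the fiber and $\bP_1(p)$ is
quasi-invertible.  Lemma~\ref{lem:trace} shows that the two integrands
agree, so $I = I'$. \qed

\section{The partition function of the 3D index model}
\label{sec:Z}

Let $Z_{L,M,N}$ be the integral, over all state variables, of the
product of the weights \eqref{eq:cube} on the periodic
$L \times M \times N$ lattice.  We take the weight \eqref{eq:index},
with the same angles $\alpha$ on every cube.

\begin{theorem}
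  \label{thm:Z}
  For every $\epsilon>0$ there is $q_0>0$ with the following property.
  If $0<|q|<q_0$ and $\min_j\alpha_j \ge \epsilon$, then for all $L$,
  $M$, $N$ the number $Z_{L,M,N}$ is nonzero and has a logarithm
  satisfying
  \[
    |\log Z_{L,M,N}| \le 2LMN\,e^{-\min(L,M,N)}.
  \]
  In particular, the partition function per site tends to $1$ as
  $L,M,N \to \infty$, and $Z_{L,L,L} \to 1$.
\end{theorem}

We will show that two large tetrahedral pieces of the lattice, glued
together, have the same partition function as three such pieces.  The
free energy per cube $f$ then satisfies $2f = 3f$.

\subsection{A pentagon identity for large tetrahedra}

Let $\Lambda_K$ be the set of $p \in \Z_{\ge0}^5$ with
$p_0+\dots+p_4 = K$, and let $e_0,\dots,e_4$ be the standard basis.
Fix $K \ge 3$ and a compatible quintuple, and attach a state variable
$x_p$ to each $p \in \Lambda_K$.  For $r \in \Lambda_{K-2}$ and
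$0 \le n \le 4$, let $O_n(r)$ be the factor with angles $\alpha^{(n)}$
in \eqref{eq:P}, evaluated at $x_{ij} = x_{r+e_i+e_j}$.  It involves
only the pairs with $i,j \ne n$.  Put
\[
  \mathcal{T}_n := \prod_{r \in \Lambda_{K-2},\ r_n = 0} O_n(r).
\]
This is a product of $\binom{K+1}{3}$ cube weights of the IRC model
with angles $\alpha^{(n)}$.  Indeed, if $i<j<k<l$ are the indices other
than $n$, the map $p \mapsto (p_l,-p_k,p_j)$ carries the six variables
of $O_n(r)$ to the six corners in \eqref{eq:cube} of a unit cube.

\begin{lemma}
  \label{lem:K}
  Let $\mu$ be a probability measure, and let $T$ and ${}^tT$ satisfy
  \eqref{eq:P} with $C = 1$.  Then, with integration over all $x_p$,
  \[
    \int \mathcal{T}_1\mathcal{T}_3
    = \int \mathcal{T}_0\mathcal{T}_2\mathcal{T}_4.
  \]
\end{lemma}

\begin{proof}
  We follow the sequence of moves in \cite[\S3.5]{DGG}.  Call $p_1+p_3$
  the height of a vector $p$.  The height of $x_p$ is that of $p$, and
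  the height of $O_n(r)$ is that of $r$.  Let $F_k$ be the product of
  the factors $O_n(r)$ of the following three kinds:
  \begin{itemize}
  \item $n$ odd, height $k$;
  \item $n$ odd, height greater than $k$, and $r_n = 0$;
  \item $n$ even, height less than $k$, and $r_n = 0$.
  \end{itemize}
  Then $F_0 = \mathcal{T}_1\mathcal{T}_3$ and
  $F_{K-1} = \mathcal{T}_0\mathcal{T}_2\mathcal{T}_4$.  We show that
  $\int F_k = \int F_{k+1}$.

  Let $r$ have height $k$.  The variable $x_{r+e_1+e_3}$ does not occur
  in $F_k$.  Indeed, it has height $k+2$, whereas factors of the first
  and third kinds involve heights at most $k+1$, and a factor of the
  second kind involves only $x_p$ with $p_n = 0$.  Nor does it occur in
  $O_n(r')$ for another $r'$ of height $k$.  By \eqref{eq:P}, we may
  thus replace $O_1(r)O_3(r)$ by $O_0(r)O_2(r)O_4(r)$ for every $r$ of
  height $k$, without changing the integral.

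  The new factors with $r_n>0$ fall into triples
  \[
    O_0(s+e_0)\,O_2(s+e_2)\,O_4(s+e_4),
  \]
  one for each $s \in \Lambda_{K-3}$ of height $k$.  The only variable
  of height $k$ in such a triple is $x_{s+e_0+e_2+e_4}$.  It occurs
  nowhere else: the remaining odd factors have height greater than
  $k$, and an even factor with $r_n = 0$ involves only $x_p$ with
  $p_n = 0$.  In the variables $x_{ij} = x_{s+e_0+\dots+e_4-e_i-e_j}$,
  the triple is the integrand of \eqref{eq:P} for ${}^tT$, and this
  variable is $x_{13}$.  Integrating it out gives
  $O_1(s+e_1)O_3(s+e_3)$.  As $s$ varies, these are all the odd factors
  of height $k+1$ with $r_n>0$, and we arrive at $F_{k+1}$.
\end{proof}

\subsection{Cluster expansion}

Consider a family of factors $T_o$, each a function of at most six
variables in a probability space.  Call two factors adjacent if they
share a variable, and suppose that each is adjacent to at most
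$\Delta = 180$ others.  This holds on the cubic lattice.  It also
holds for the two integrands of Lemma~\ref{lem:K}, since each $x_p$
occurs in at most $30$ factors.  For a finite set $X$ of factors, let
$Z_X := \int \prod_{o \in X} T_o$.

\begin{lemma}
  \label{lem:KP}
  Suppose that
  $\|T_o-1\|_\infty \le \delta_0 := (e^3\Delta(\Delta+2))^{-1}$ for all
  $o$.  Then $Z_X \ne 0$.  Let $\log Z_X$ be the branch that is
  continuous in the $T_o$ and vanishes when all $T_o = 1$, and put
  $\Phi(X) := \sum_{Y \subset X}(-1)^{|X \setminus Y|}\log Z_Y$.  Then
  $\Phi(X) = 0$ unless $X$ is connected, and for every $o$,
  \begin{equation}
    \label{eq:KP}
    \sum_{X \ni o} |\Phi(X)|\,e^{|X|} \le 1.
  \end{equation}
\end{lemma}

\begin{proof}
  Expanding $\prod_o(1+(T_o-1))$ writes $Z_X$ as a polymer partition
  function.  The polymers are the connected sets $\Gamma \subset X$,
  with weights $w(\Gamma) = \int\prod_{o\in\Gamma}(T_o-1)$.  Two
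  polymers are incompatible, written $\Gamma' \nsim \Gamma$, if their
  union is connected.  At most $(e\Delta)^n$ polymers of size $n$
  contain a given factor, so
  \[
    \sum_{\Gamma' \nsim \Gamma} |w(\Gamma')|\,e^{2|\Gamma'|}
    \le (\Delta+1)|\Gamma| \sum_{n \ge 1}(e^3\Delta\delta_0)^n = |\Gamma|.
  \]
  This is the hypothesis of the Koteck\'y--Preiss theorem \cite{KP}
  with $a(\Gamma) = d(\Gamma) = |\Gamma|$.  That theorem states that
  $Z_X \ne 0$, that $\log Z_X$ is a sum of terms $\Phi^T(\mathcal C)$,
  independent of $X$, over the clusters $\mathcal C$ of polymers in
  $X$, and that
  \[
    \sum_{\mathcal C \nsim \Gamma}|\Phi^T(\mathcal C)|
    \exp\Bigl(\sum_{\Gamma' \in \mathcal C}|\Gamma'|\Bigr) \le |\Gamma|.
  \]
  By M\"obius inversion, $\Phi(X)$ is the sum of $\Phi^T(\mathcal C)$
  over the clusters with union $X$.  Taking $\Gamma = \{o\}$ gives
  \eqref{eq:KP}.
\end{proof}

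For a finite family we therefore have
\begin{equation}
  \label{eq:logZ}
  \log Z = \sum_o f_o, \qquad f_o := \sum_{X \ni o}\frac{\Phi(X)}{|X|}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Z}}

We may assume $\epsilon \le \pi/6$.  The convex set
$A_\epsilon := \{\alpha \in A \mid \min_j\alpha_j \ge \epsilon\}$ then
contains the triples \eqref{eq:ref}.  On $A_\epsilon$ both $|p_j|$ and
$|q/p_j|$ are at most $|q|^{\epsilon/\pi}$, so \eqref{eq:index} tends
uniformly to $1$ as $q \to 0$.  Choose $q_0$ such that
Lemma~\ref{lem:KP} applies for $|q|<q_0$ and $\alpha \in A_\epsilon$.
On the infinite lattice with angles $\alpha$, the series $f_o$
converges to a number $f(\alpha)$ independent of $o$.

\emph{Step 1: $f$ is independent of $\alpha$.}  For the cube with
center $o$, the quantity $y_j$ is the sum of the state variables at
$o \pm w_j$, where
\[
  w_1 = \tfrac12(-1,1,1), \quad w_2 = \tfrac12(1,1,1), \quad
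  w_3 = \tfrac12(1,1,-1).
\]
These vectors are linearly independent.  Given a direction
$\dot\alpha$ with $\sum_j\dot\alpha_j = 0$, we can therefore choose a
quadratic form $\kappa$ on $\R^3$ with
$2\kappa(w_{j-1})-2\kappa(w_{j+1}) = \dot\alpha_j$.  The weight depends
on $(\alpha,y)$ only through the three quantities
$h\alpha_j/\pi+2\pi i(y_{j-1}-y_{j+1})$.  Since
$\kappa(o+w_j)+\kappa(o-w_j) = 2\kappa(o)+2\kappa(w_j)$, every cube
satisfies
\[
  \partial_{\dot\alpha}T_o = \frac{h}{2\pi^2 i}
  \sum_{p \in \Z^3}\kappa(p)\frac{\partial T_o}{\partial x_p}.
\]
This is an infinitesimal shape gauge transformation, as in
\cite{AK2, GK}.  The same identity holds for any finite product of the
$T_o$.  By periodicity in each $x_p$ we get
$\partial_{\dot\alpha}Z_X = 0$ for all finite sets $X$ of cubes in
$\Z^3$.  Hence $\Phi(X)$ and $f = f(\alpha)$ are constant on
$A_\epsilon$.

\emph{Step 2: $f = 0$.}  Apply \eqref{eq:logZ} to the two sides of
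Lemma~\ref{lem:K}, with the angles \eqref{eq:ref}.  Call
$\min_{i \ne n}r_i$ the depth of $O_n(r)$.  A factor of positive depth
has the same neighbors as on the infinite lattice, and their depths
differ from its own by at most $1$.  So if $o$ has depth $k$, the terms
of $f_o$ with $|X| \le k$ agree with those of $f$, and \eqref{eq:KP}
gives $|f_o-f| \le 2e^{-k}$.  Each $\mathcal{T}_n$ has at most $4K^2$
factors of a given depth.  Therefore
\begin{align*}
  \log\int\mathcal{T}_1\mathcal{T}_3 &= 2\tbinom{K+1}{3}f+O(K^2), \\
  \log\int\mathcal{T}_0\mathcal{T}_2\mathcal{T}_4
    &= 3\tbinom{K+1}{3}f+O(K^2).
\end{align*}
By Lemma~\ref{lem:K}, the difference of the two logarithms lies in
$2\pi i\Z$.  For fixed $K$ it is continuous in $h$ and tends to $0$ as
$\Re h \to -\infty$, so it vanishes.  Letting $K \to \infty$ gives
$f = 0$.

\emph{Step 3: the periodic lattice.}  Let $\ell = \min(L,M,N)$.  A
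connected set of fewer than $\ell$ cubes lifts to $\Z^3$ with no
identification of variables.  So the terms of $f_o$ with $|X|<\ell$
agree with those of $f$.  By \eqref{eq:KP},
$|f_o| = |f_o-f| \le 2e^{-\ell}$.  Summing over the $LMN$ cubes in
\eqref{eq:logZ} proves the theorem. \qed

\begin{remark}
  On the periodic lattice the spectral parameters cannot be gauged
  away \cite{Y}; accordingly, the form $\kappa$ in Step~1 is not
  periodic.  Theorem~\ref{thm:Z} shows that for small $|q|$ their
  effect on $Z_{L,L,L}$ is exponentially small in $L$.
\end{remark}

\section{Conclusions}
\label{sec:concl}

For nondegenerate solutions of the shaped pentagon identity, the
pentagon identity for the transpose is exactly the condition for
\eqref{eq:cube} to solve the tetrahedron equation.  The same condition
extends the $2$--$3$ move to the subdivided tetrahedra of \cite{DGG},
which gives it a geometric meaning.  The lattice models obtained from
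the 3D index, the KLV model and Teichm\"uller TQFT have commuting
layer transfer matrices for all positive angles.

We have proved commutativity only for regular additive weights.
Additivity is what lets the pentagon identity act on two neighbors in
the ring \eqref{eq:ring}, which share only two variables.  We do not
know whether every nondegenerate solution of \eqref{eq:TE} gives
commuting transfer matrices.

Our evaluation of the partition function needs $|q|$ to be small.
Lemma~\ref{lem:K} suggests that, whenever the free energy is
insensitive to boundary conditions, it satisfies the five-term
relation in $\alpha$, as the volume of an ideal tetrahedron does.  It
would be interesting to decide whether a nonzero multiple of the volume
appears for larger $|q|$, or in the other two models, and to compare
the answer with \cite{BKMS}.

\end{document}
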